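\documentclass[letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tol}{\mathit{tol}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{coNP}}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXP}}}
\newcommand{\coNEXP}{\ensuremath{\mathrm{coNEXP}}}
\newcommand{\NEXPNP}{\ensuremath{\mathrm{NEXP}^{\mathrm{NP}}}}

\title{Epistemic Equilibrium Logic Is Exponentially Hard,\\
but Its Strong Equivalence Is Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
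Most semantics for Epistemic Logic Programs (ELPs) obtain a world view by
guessing truth values for the epistemic literals, and reasoning stays within
the polynomial hierarchy. The semantics of Fari\~nas del Cerro, Herzig, and Su
rests instead on an epistemic extension of equilibrium logic, and its complexity
has remained open. We show that deciding whether a ground ELP has a world view
under this semantics is \NEXP-complete, and that the problem is
\NEXPNP-complete for propositional theories. Programs can have doubly
exponentially many world views, so every faithful translation into a guess-based
semantics incurs an exponential blow-up. We then characterize strong equivalence
of arbitrary theories, both under this semantics and under founded world views,
and show that it is \coNP-complete. In epistemic equilibrium logic, strong
equivalence is thus provably easier than ordinary equivalence.
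\end{abstract}

\section{Introduction}

Epistemic Logic Programs (ELPs) add to Answer Set Programming (ASP) the
operators $\K$ and $\M$, which ask whether a literal holds in all or in some of
the answer sets collected in a \emph{world view} \citep{G91,G94}. A rule can
thereby query the very collection that it helps to define. Several semantics
have been proposed to resolve this circularity; see \citet{FFG22} for a survey.

Most of them share one design. One guesses which epistemic literals are true,
forms a reduct, and checks that the answer sets of the reduct confirm the guess.
This is the case for the semantics of \citet{G94,G11}, \citet{K20}, and
\citet{SE16}. Founded Autoepistemic Equilibrium Logic (FAEEL) of \citet{CFF20}
selects among Gelfond's world views, so these too are determined by a guess. The
design keeps the complexity low. For instance, world view existence is
$\Sigma^P_3$-complete both for Gelfond's semantics \citep{T11} and for that of
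\citet{SE16}. Exponential time classes are known to arise once programs contain
variables \citep{EFHW24}.

The main exception to this design is the semantics of \citet{FHS15}, developed
further by \citet{SFH20} and often called F15. It extends the equilibrium logic
of \citet{P97} by modal operators, and needs no reduct. It first minimizes truth,
as ASP does, and then minimizes knowledge. On small examples such as
$p \gets \M p$ it agrees with the semantics of \citet{SE16}, and one might expect
it to have a similar cost. To our knowledge, its complexity has not been
determined.

One attraction of a logical semantics is that it helps to decide when a part of
a program can be replaced by another in every context, that is, when the two are
\emph{strongly equivalent} \citep{LPV01,Tu03}. \citet{WZ05} and \citet{FHS15}
relate this notion to epistemic versions of the logic of here-and-there.
\citet{FMW19} point out that tight complexity bounds are hard to extract in this
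generality. They turn to programs under the Shen--Eiter semantics instead, and
prove that strong equivalence is \coNP-complete there, well below the cost of
reasoning or of uniform equivalence \citep{FMW19b}.

In this paper, we settle the complexity of both reasoning and strong equivalence
in the general setting. The following table summarizes the outcome for F15. All
entries are completeness results for ground input.
\begin{center}
\begin{tabular}{lcc}
\hline
 & ELPs & theories\\
\hline
an equilibrium model exists & $\Sigma^P_2$ & \NEXP\\
a world view exists & \NEXP & \NEXPNP\\
ordinary equivalence & \coNEXP & $\mathrm{co}(\NEXPNP)$\\
strong equivalence & \coNP & \coNP\\
\hline
\end{tabular}
\end{center}
Thus, minimizing knowledge on top of truth takes ground programs from the second
level of the polynomial hierarchy directly to exponential time. The reason is
that minimizing truth can make two belief sets incompatible with each other. We
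show that a small program can realize any succinctly given incompatibility
graph, and that its world views are then the maximal independent sets of this
graph. The construction builds on the saturation technique of \citet{EG95}. The
closest result of this kind that we know concerns a different extension of
equilibrium logic, the temporal one, which is EXPSPACE-complete \citep{BP15}.

\paragraph{Contributions.} Our results are as follows.
\begin{itemize}
\item World view existence under F15 is \NEXP-complete for ground ELPs and
  \NEXPNP-complete for theories (Theorem~\ref{thm:main}). For theories, already
  the existence of an equilibrium model is \NEXP-complete. The same holds in the
  founded variant of the logic due to \citet{F19}.
\item We characterize strong equivalence of arbitrary theories under both kinds
  of equilibrium models, under F15, and under FAEEL (Theorem~\ref{thm:se}). All
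  four problems are \coNP-complete (Theorem~\ref{thm:conp}).
\item We prove, without complexity assumptions, that F15 has no faithful
  polynomial-size translation into any guess-based semantics. We also show that
  programs without disjunction remain in the polynomial hierarchy
  (Section~\ref{sec:cases}).
\end{itemize}

\section{Preliminaries}

Throughout, $\subset$ denotes proper inclusion.

\paragraph{Theories and Programs.} Formulas are built from an infinite supply of
atoms using $\bot,\wedge,\vee,\to$, and $\K$. We write $\neg\varphi$ for
$\varphi\to\bot$, $\top$ for $\neg\bot$, and $\M\varphi$ for
$\neg\K\neg\varphi$.\footnote{Here we follow \citet{F19}. We do not consider a
primitive possibility operator; our lower bounds do not need one.} Subformulas
of the form $\K\psi$ are called \emph{modal}. A \emph{theory} is a finite set of
formulas. It is \emph{flat} if no $\K$ occurs in the scope of another.

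An \emph{ELP} is a finite set of rules
\[
  a_1\vee\dots\vee a_j \gets L_1,\dots,L_l,
\]
where each $a_i$ is an atom, and each $L_i$ has the form $a$, $\K a$, or
$\K\neg a$ for an atom $a$, preceded by at most two negations. A rule is read as
an implication, with an empty head standing for $\bot$. Hence every ELP is a flat
theory. It is \emph{normal} if $j\le 1$ in all rules.

\paragraph{Epistemic Here-and-There.} An \emph{interpretation} is a finite set of
atoms, and a \emph{view} is a finite non-empty set of interpretations. A
\emph{structure} $\calS$ is a finite non-empty set of pairs $(H,T)$ of
interpretations with $H\subseteq T$. Its view is
$\calS^t=\{T\mid (H,T)\in\calS\}$. A pair is \emph{total} if $H=T$, and a
structure is total if all its pairs are. We identify a view with the
corresponding total structure. A structure is \emph{functional} if no two of its
pairs have the same second component.

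Truth in $\calS$ at a pair $(H,T)$ is defined as follows, with the usual clauses
for $\bot$, $\wedge$, and $\vee$.
\begin{itemize}
\item An atom $a$ holds iff $a\in H$.
\item $\varphi\to\psi$ holds iff $\varphi$ fails or $\psi$ holds, and the same is
  true in $\calS^t$ at $(T,T)$.
\item $\K\psi$ holds iff $\psi$ holds in $\calS$ at every pair.
\end{itemize}
A structure is a \emph{model} of a theory $\Gamma$ if $\Gamma$ holds at all its
pairs. By induction, a formula that holds in $\calS$ at $(H,T)$ also holds in
$\calS^t$ at $T$ (\emph{persistence}). Consequently, the truth of a negated
formula depends only on $\calS^t$ and $T$. In a total structure, the connectives
behave classically.

\paragraph{Equilibrium Models and World Views.} The first step of the semantics
minimizes truth.

\begin{definition}[\citealp{FHS15}; \citealp{F19}]\label{def:eq}
A view $W$ is an \emph{equilibrium model} of $\Gamma$ if it is a model of
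$\Gamma$ and no non-total functional model of $\Gamma$ has view $W$. It is a
\emph{founded equilibrium model} if this remains true without the word
``functional''.
\end{definition}

Equilibrium models contain only atoms of $\Gamma$, since any other atom could be
removed from a first component. Let $U(\Gamma)$ be the union of all equilibrium
models of $\Gamma$.

The second step minimizes knowledge, using set inclusion and a preference
relation. We say that an equilibrium model $W$ \emph{tolerates} an interpretation
$I$ if $I\in W$, or if both of the following hold:\footnote{Tolerance is written
$W\cup\{I\},W\models^*\Gamma$ in the literature. One may also let (T2) forbid only
those $\calS$ for which $\Gamma$ holds at $(I,I)$ as well. Our proofs apply to
this reading too, provided that Theorem~\ref{thm:se} is stated with total
extension models only.}
\begin{enumerate}
\item[(T1)] $\Gamma$ holds in $W\cup\{I\}$ at every $T\in W$;
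\item[(T2)] there is no non-total functional $\calS$ with view $W$ such that
  $\Gamma$ holds in $\calS\cup\{(I,I)\}$ at every pair of $\calS$.
\end{enumerate}
Let $\tol(W)$ be the set of all $I\in U(\Gamma)$ that $W$ tolerates.

\begin{definition}[\citealp{FHS15}]\label{def:wv}
An equilibrium model $W$ of $\Gamma$ is a \emph{world view} (or autoepistemic
equilibrium model) of $\Gamma$ if there is no equilibrium model $W'$ of $\Gamma$
with $W\subset W'$ or $\tol(W)\subset\tol(W')$. Two theories are
\emph{equivalent} if they have the same world views.
\end{definition}

\begin{example}
The rule $p\gets\M p$ has the equilibrium models $\{\emptyset\}$ and $\{\{p\}\}$.
The second tolerates $\emptyset$, while the first does not tolerate $\{p\}$,
because (T1) fails. Hence $\{\{p\}\}$ is the only world view.
\end{example}

\paragraph{Founded World Views.} An \emph{answer set} of a theory without $\K$ is
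an interpretation $T$ such that $\{T\}$ is an equilibrium model. The reduct
$\Gamma^W$ replaces each maximal modal subformula of $\Gamma$ by $\top$ or $\bot$,
according to its truth in the view $W$. A \emph{G94-view} of $\Gamma$ is a view
$W$ that equals the set of answer sets of $\Gamma^W$. \citet{F19} shows that the
world views of FAEEL are exactly the G94-views that are founded equilibrium
models. We take this as the definition of \emph{FAEEL-views}.

\medskip
Two simple observations on total pairs will be used repeatedly.

\begin{lemma}\label{lem:total}
Let $\calS$ be a structure.
\begin{enumerate}
\item[(a)] Let $\Gamma$ be flat, and let $T$ satisfy $\psi$ for each modal
  subformula $\K\psi$ of $\Gamma$ that is true in $\calS^t$. Then adding $(T,T)$
  to $\calS$ does not change the truth of any subformula of $\Gamma$ at any pair
  of $\calS$.
\item[(b)] If $(T,T)\in\calS$ and a rule holds in $\calS^t$ at $T$, then it holds
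  in $\calS$ at $(T,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) False modal subformulas stay false. Those true in $\calS^t$ stay true there by
assumption. Those true in $\calS$ are true in $\calS^t$ by persistence, so they
stay true as well. (b) If the body holds in $\calS$ at $(T,T)$, then it holds in
$\calS^t$ at $T$, and so $T$ contains a head atom.
\end{proof}

\section{Complexity of World Views}\label{sec:complexity}

In this section, $k$ is the number of modal subformulas of the theory at hand,
and \emph{exponential time} means time $2^{|\Gamma|^{O(1)}}$. The class \NEXPNP\ is
the second level of the weak exponential hierarchy, in which oracle queries may
have exponential length.

\subsection{Upper Bounds}

A view can have exponentially many members, so there can be doubly exponentially
many structures with a given view. We first show that there is no need to
enumerate them.

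\begin{lemma}\label{lem:test}
Given $\Gamma$, and a view $W$ and an interpretation $I$ over its atoms, one can
decide in exponential time whether $W$ is an equilibrium model, whether it is a
founded one, and whether it tolerates $I$.
\end{lemma}

\begin{proof}
Truth in $W$ can be computed directly, so it remains to search for a non-total
model with view $W$. Let $Z$ be a set of modal subformulas. To evaluate a formula
\emph{under $Z$} at a pair $(H,T)$ with $T\in W$, declare exactly the members of
$Z$ to be true, and evaluate the second condition for implications in $W$ as
before. Call the pair \emph{$Z$-good} if, under $Z$, it satisfies $\Gamma$ and
every $\psi$ with $\K\psi\in Z$.

By induction on subformulas, a structure with view $W$ is a model whose true modal
subformulas are those in $Z$ iff all its pairs are $Z$-good and, for each
$\K\psi\notin Z$, one of them falsifies $\psi$ under $Z$. Hence a non-total
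functional model with view $W$ exists iff, for some $Z$,
\begin{itemize}
\item every $T\in W$ is the second component of a $Z$-good pair, and
\item there are at most $k+1$ $Z$-good pairs with distinct second components that
  include a non-total pair and a falsifying pair for each $\K\psi\notin Z$.
\end{itemize}
This can be tested in exponential time. For founded equilibrium models, drop the
requirement of distinct components. For (T2), use $W\cup\{I\}$ as the view and fix
the pair $(I,I)$, which need not satisfy $\Gamma$.
\end{proof}

For programs, the possible rivals of a world view can be restricted further.

\begin{lemma}\label{lem:closure}
Let $W$ be an equilibrium model of an ELP $\Pi$, and let $W'\subseteq W$ be a view
that agrees with $W$ on all modal subformulas of $\Pi$. Then $W'$ is an
equilibrium model of $\Pi$, and $\tol(W)\subseteq\tol(W')$.
\end{lemma}

\begin{proof}
Clearly $W'$ is a model. Suppose that $\calS'$ is a non-total functional model
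with view $W'$, and add the pairs $(T,T)$ for $T\in W\setminus W'$. By
Lemma~\ref{lem:total}, the result is a non-total functional model with view $W$,
which is impossible.

Now let $I\in\tol(W)$ and $I\notin W'$. If $I\in W$, then by
Lemma~\ref{lem:total}(a), conditions (T1) and (T2) for $W'$ just say that $W'$ is
an equilibrium model. If $I\notin W$, then $W'\cup\{I\}$ and $W\cup\{I\}$ agree on
the modal subformulas, so (T1) carries over to $W'$. A structure violating (T2)
for $W'$ would, after adding total pairs as above, violate (T2) for $W$.
\end{proof}

\begin{proposition}\label{prop:check}
Given an ELP $\Pi$ and a view $W$ over its atoms, one can decide in exponential
time whether $W$ is a world view of $\Pi$.
\end{proposition}

\begin{proof}
Let $W'$ be an equilibrium model and $T\in W'$. A \emph{core} of $W'$ through $T$
consists of $T$ and, for each modal subformula $\K\psi$ that is false in $W'$, one
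member of $W'$ that falsifies $\psi$. A core has at most $k+1$ members and agrees
with $W'$ on the modal subformulas. Lemma~\ref{lem:closure} now has three
consequences.
\begin{itemize}
\item $U(\Pi)$ is the union of the equilibrium models of size at most $k+1$.
\item If $\tol(W)\subset\tol(W')$, then the same holds with a core in place of $W'$.
\item If $W\subset W'$, then $W$ together with a core of $W'$ through some
  $T\notin W$ is an equilibrium model that properly contains $W$.
\end{itemize}
There are only exponentially many sets of at most $k+1$ interpretations, and
Lemma~\ref{lem:test} handles each of them.
\end{proof}

\subsection{Lower Bounds}

We reduce from succinctly represented constraint problems, in the style of
\citet{PY86}. A \emph{constraint system} has \emph{variables} $u\in\{0,1\}^n$,
\emph{values} $c\in\{0,1\}^d$, and \emph{vertices} $(u,c)$. It is given by a
Boolean circuit that decides a symmetric and irreflexive \emph{conflict} relation
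on the vertices. Distinct vertices with the same variable always conflict.

A set of vertices is \emph{independent} if no two of its members conflict, and it
\emph{covers} $u$ if it contains some $(u,c)$. A \emph{solution} is an independent
set that covers all variables. A variable is \emph{outer} if its first bit is $0$,
and \emph{inner} otherwise. The following is a routine form of the Cook--Levin
theorem; a proof is in Appendix~\ref{app:csp}.

\begin{proposition}\label{prop:csp}
\begin{enumerate}
\item[(a)] It is \NEXP-hard to decide whether a constraint system has a solution.
\item[(b)] It is \NEXPNP-hard to decide whether some independent set covers
  exactly the outer variables and is not contained in a solution. This holds even
  if vertices of distinct outer variables never conflict.
\end{enumerate}
\end{proposition}

Let a circuit decide the edge relation of a graph on $\{0,1\}^m$, where $m\geq1$.
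By introducing a variable for each gate, we obtain a CNF
$\varepsilon(\mathbf p,\mathbf q,\mathbf z)$ such that $v$ and $w$ are adjacent iff
$\varepsilon$ has a satisfying assignment with $\mathbf p=v$ and $\mathbf q=w$.
We represent the two literals of a propositional variable $y$ by atoms $y$ and
$\bar y$. The set of these atoms is called $Y$, and $Y_\mu$ is the set of those
that are true under an assignment $\mu$. A vertex $v$ is represented by
$X_v=\{x_i\mid v_i=1\}$, where $x_1,\dots,x_m$ are further atoms.

The next lemma contains the central construction. Every vertex becomes a belief
set, and one additional belief set $T_e$ is used to select an edge. Truth can be
reduced only if both endpoints of the selected edge are present.

\begin{lemma}\label{lem:graph}
Let $G$ be a loop-free undirected graph on $\{0,1\}^m$, given by a circuit. Put
$B=Y\cup\{r_1,r_2\}$, $T_e=B\cup\{e\}$, and $T_v=B\cup X_v$. One can construct in
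polynomial time an ELP $\Pi_G$ whose equilibrium models are exactly the views
\[
  W_V=\{T_e\}\cup\{T_v\mid v\in V\}
\]
for the independent sets $V$ of $G$.
\end{lemma}

\begin{proof}
The program has the following rules, for all $1\le i\le m$ and $j\in\{1,2\}$:
\begin{align}
&e\gets\neg\neg e,\qquad x_i\gets\neg\neg x_i,\qquad \gets e,x_i,
  \qquad r_j\gets e; \label{r:choice}\\
&\gets\K\neg e,\qquad \gets\neg a\quad(a\in B); \label{r:con}\\
&y\vee\bar y\quad(y\text{ a variable of }\varepsilon); \label{r:disj}\\
&a\gets\neg e,\qquad a\gets\K r_j\quad(a\in Y); \label{r:sat}\\
&r_1\gets\K p_i,\neg x_i,\qquad r_1\gets\K\bar p_i,x_i; \label{r:p}\\
&r_2\gets\K q_i,\neg x_i,\qquad r_2\gets\K\bar q_i,x_i; \label{r:q}\\
&r_1\gets\K\bar\ell_1,\dots,\K\bar\ell_s
  \quad(\ell_1\vee\dots\vee\ell_s\text{ a clause of }\varepsilon). \label{r:cl}
\end{align}
In (\ref{r:cl}), $\bar\ell$ is the atom for the complement of $\ell$.

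By the constraints, every total model over these atoms has the form $W_V$ for
some $V\subseteq\{0,1\}^m$. Conversely, each $W_V$ is a model, because all its
members contain $B$. It remains to show that a non-total functional model with
view $W_V$ exists iff $V$ contains an edge.

\smallskip\noindent\textbf{($\Rightarrow$)} Let $\calS$ be such a model, with
pairs $(H_e,T_e)$ and $(H_v,T_v)$ for $v\in V$. By (\ref{r:choice}) and
(\ref{r:sat}), we have
\[
  H_e\supseteq\{e,r_1,r_2\}\qquad\text{and}\qquad H_v\supseteq Y\cup X_v.
\]
Thus, for $a\in Y$, the formula $\K a$ holds in $\calS$ iff $a\in H_e$.

If $Y\subseteq H_e$, then (\ref{r:p}) and (\ref{r:q}) put $r_1$ and $r_2$ into
every $H_v$, and $\calS$ is total. So $Y\not\subseteq H_e$. By (\ref{r:sat}), both
$\K r_1$ and $\K r_2$ fail. Hence there are $v,w\in V$ with $r_1\notin H_v$ and
$r_2\notin H_w$.

By (\ref{r:disj}), there is an assignment $\mu$ with $Y_\mu\subseteq H_e$, so
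$\K a$ holds for all $a\in Y_\mu$. As $r_1\notin H_v$, all bodies in (\ref{r:p})
and (\ref{r:cl}) fail at $(H_v,T_v)$. This means that $\mu(\mathbf p)=v$ and that
$\mu$ satisfies $\varepsilon$. In the same way, (\ref{r:q}) gives
$\mu(\mathbf q)=w$. So $v$ and $w$ are adjacent.

\smallskip\noindent\textbf{($\Leftarrow$)} Let $v,w\in V$ be adjacent, so that
$v\neq w$. Let $\mu$ satisfy $\varepsilon$ with $\mu(\mathbf p)=v$ and
$\mu(\mathbf q)=w$. Put
\[
  H_e=Y_\mu\cup\{e,r_1,r_2\},\qquad H_v=T_v\setminus\{r_1\},\qquad
  H_w=T_w\setminus\{r_2\},
\]
and let all other pairs be total. In this structure, $\K r_1$ and $\K r_2$ fail,
and $\K a$ holds for $a\in Y$ iff $a\in Y_\mu$. Therefore (\ref{r:choice}) to
(\ref{r:sat}) hold at all pairs. The atom $r_1$ is missing only from $H_v$, where
the bodies of (\ref{r:p}) and (\ref{r:cl}) fail. The atom $r_2$ is missing only
from $H_w$, where the bodies of (\ref{r:q}) fail. So the structure is a model.
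\end{proof}

For arbitrary theories, we can also demand that certain vertices be
\emph{present}. The following notion is modeled on the oracle satisfiability
problem of \citet{BFL91}. A \emph{query} is an expression
$Q=\langle i_1{:}y_1,\dots,i_s{:}y_s\rangle$ with $s\ge1$, positions $i_t\le m$, and
propositional variables $y_t$. It is true under an assignment $\mu$ and a set
$V\subseteq\{0,1\}^m$ iff some $v\in V$ has $v_{i_t}=\mu(y_t)$ for all $t$. A
\emph{query formula} is built from variables, queries, and their negations using
$\wedge$ and $\vee$. As before, $Y$ consists of the literal atoms of its variables.

\begin{lemma}\label{lem:query}
For each query formula $\varphi$, one can construct in polynomial time a flat
theory $\Gamma_\varphi$ whose equilibrium models are exactly the views
$\{Y\cup X_v\mid v\in V\}$ such that $V\ne\emptyset$ and no assignment satisfies
$\varphi$ over $V$. These are also its founded equilibrium models. The argument of
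every modal subformula of $\Gamma_\varphi$ is true in every interpretation that
contains $Y$.
\end{lemma}

\begin{proof}
Let $\sigma=\bigwedge Y$. For a query $Q$ as above, let
\[
  \delta_Q=\bigvee_{t}\bigl((x_{i_t}\wedge\bar y_t)\vee(\neg x_{i_t}\wedge y_t)\bigr).
\]
Obtain $\varphi^*$ from $\varphi$ by replacing $\neg y$ with $\bar y$, each negated
query $\neg Q$ with $\K\delta_Q$, and each unnegated query $Q$ with
$\K\delta_Q\to\sigma$. The theory $\Gamma_\varphi$ consists of
\[
  x_i\vee\neg x_i,\quad \neg\neg a,\quad a\to\K a,\quad y\vee\bar y,\quad
  y\wedge\bar y\to\sigma,\quad \sigma\vee\varphi^*,
\]
for all $i\le m$, all $a\in Y$, and all variables $y$. The last claim of the lemma
is immediate. The total models over these atoms are the views
$\{Y\cup X_v\mid v\in V\}$ with $V\neq\emptyset$.

Consider a non-total model with such a view. The formulas $x_i\vee\neg x_i$ keep
the atoms $x_i$ in the first components. The formulas $a\to\K a$ make all first
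components contain the same subset of $Y$. This subset is proper, so by
$y\vee\bar y$ and $y\wedge\bar y\to\sigma$ it equals $Y_\mu$ for some $\mu$. The
model is therefore the functional structure
\[
  \calS_\mu=\{(Y_\mu\cup X_v,\;Y\cup X_v)\mid v\in V\}.
\]
For every $\mu$, the structure $\calS_\mu$ satisfies all formulas of
$\Gamma_\varphi$ except possibly the last. In $\calS_\mu$, the formula $\sigma$
fails, and $\K\delta_Q$ holds iff $Q$ is false under $\mu$ and $V$. Since $\sigma$
holds in $\calS_\mu^t$, the formula $\K\delta_Q\to\sigma$ holds iff $Q$ is true.
Hence $\calS_\mu$ is a model iff $\mu$ satisfies $\varphi$ over $V$.
\end{proof}

Finally, we need a way to discard unwanted maximal equilibrium models. Simply
adding a constraint does not work, since their subsets would then become maximal.
We use tolerance instead. Call a view \emph{$b$-free} if none of its members
contains the atom $b$.

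\begin{lemma}\label{lem:filter}
Let $\Gamma$ be a flat theory whose equilibrium models all make the same modal
subformulas true. Let $J$ be a set of atoms of $\Gamma$ that satisfies the
arguments of these subformulas. Let $b\notin J$ be an atom of $\Gamma$ such that
some equilibrium model is $b$-free. For a fresh atom $f$, let $\Gamma_b$ consist of
\begin{gather*}
  \neg f\to\gamma\quad(\gamma\in\Gamma),\qquad f\gets\neg\neg f,\qquad
  a\gets f\quad(a\in J),\\
  \gets f,\neg\K f,\qquad \gets b,\neg\K\neg f.
\end{gather*}
Then the world views of $\Gamma_b$ are exactly those $\subseteq$-maximal
equilibrium models of $\Gamma$ that are $b$-free.
\end{lemma}

If $\Gamma$ is an ELP, then so is $\Gamma_b$, after moving $\neg f$ into the rule
bodies.

\begin{proof}
Let $I=J\cup\{f\}$. A structure in which $f$ does not occur is a model of
$\Gamma_b$ iff it is a model of $\Gamma$. If a member of a total model of
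$\Gamma_b$ contains $f$, then all members do, and hence all contain $I$. Replacing
any one pair $(T,T)$ by $(I,T)$ then yields a model again. It follows that the
equilibrium models of $\Gamma_b$ are those of $\Gamma$ together with $\{I\}$.

Let $W$ be an equilibrium model of $\Gamma$, and let $I'\in U(\Gamma)\cup\{I\}$.
By Lemma~\ref{lem:total}(a), adding $(I',I')$ to a structure with view $W$ does not
affect the truth of $\Gamma$ at the old pairs. So (T2) holds, and (T1) can fail
only through the last constraint. This happens iff $I'=I$ and $W$ is not $b$-free.
Thus, with respect to $\Gamma_b$,
\[
  \tol(W)=\begin{cases}
    U(\Gamma)\cup\{I\} & \text{if $W$ is $b$-free,}\\
    U(\Gamma) & \text{otherwise.}
  \end{cases}
\]
Moreover, $\tol(\{I\})=\{I\}$, because adding a member of $U(\Gamma)$ violates
$\gets f,\neg\K f$ at $I$. As a $b$-free equilibrium model of $\Gamma$ exists,
exactly the $b$-free ones have a maximal set $\tol(W)$. Since $\{I\}$ includes no
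other equilibrium model, the claim follows.
\end{proof}

Combining these constructions yields our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Deciding whether an ELP has a world view is \NEXP-complete. Deciding
  whether two ELPs are equivalent is \coNEXP-complete.
\item Deciding whether a theory has a world view is \NEXPNP-complete. Deciding
  whether two theories are equivalent is complete for the complementary class.
\item Deciding whether a theory has an equilibrium model is \NEXP-complete, and
  likewise for founded equilibrium models. Deciding whether an ELP has an
  equilibrium model is $\Sigma^P_2$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Membership.} For (1), guess a view and apply
Proposition~\ref{prop:check}. To refute equivalence, guess a view that is a world
view of exactly one of the two programs.

For (2), proceed in the same way, but use the oracle to decide whether the guessed
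$W$ is a world view. First compute $U(\Gamma)$ by asking, for each $I$, whether some
equilibrium model contains $I$. Then ask whether an equilibrium model $W'$ as in
Definition~\ref{def:wv} exists. By Lemma~\ref{lem:test}, these are \NP\ queries once
they are padded to exponential length.

For (3), guess a view and apply Lemma~\ref{lem:test}. For an ELP it suffices to
guess a core, which can be verified in \coNP.

\smallskip\noindent\textbf{Hardness for (1).} Given a constraint system, define a
graph $G$ on the triples $(u,c,\beta)$, where the last bit $\beta$ is a
\emph{flag}. Any two distinct triples with the same variable are adjacent. Two
triples with different variables are adjacent iff both have flag $0$ and the
underlying vertices conflict.

A maximal independent set of $G$ contains a triple for every variable, since
otherwise a triple with flag $1$ could be added. Hence the maximal independent sets
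in which all flags are $0$ correspond one-to-one to the solutions.

Take $\Pi_G$ from Lemma~\ref{lem:graph}. In all its equilibrium models, $\K a$ is
true for $a\in B$, and $\K\neg e$ is false. Let $b=x_m$ be the atom for the flag.
The equilibrium model $\{T_e\}$ is $b$-free, so Lemma~\ref{lem:filter} applies with
$J=B$. The world views of the ELP $(\Pi_G)_b$ thus correspond one-to-one to the
solutions, and Proposition~\ref{prop:csp}(a) gives \NEXP-hardness.

\smallskip\noindent\textbf{Hardness for (3).} Given a constraint system, let
$m=n+d$ and let $\varepsilon$ describe its conflict relation. Put
\begin{align*}
  \mathit{conflict}&=\varepsilon\wedge\langle 1{:}p_1,\dots,m{:}p_m\rangle
     \wedge\langle 1{:}q_1,\dots,m{:}q_m\rangle,\\
  \mathit{gap}&=\neg\langle 1{:}p_1,\dots,n{:}p_n\rangle.
\end{align*}
The formula $\mathit{conflict}\vee\mathit{gap}$ is unsatisfiable over $V$ iff $V$ is
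a solution. Lemma~\ref{lem:query} now gives both \NEXP-hardness claims.

The equilibrium models of a program without $\K$ are the non-empty sets of its
answer sets. So $\Sigma^P_2$-hardness is inherited from ASP \citep{EG95}.

\smallskip\noindent\textbf{Hardness for (2).} For a system as in
Proposition~\ref{prop:csp}(b), let
\[
  \varphi=\mathit{conflict}\vee
  \bigl(\mathit{gap}\wedge(\neg p_1\vee(q_1\wedge\langle1{:}q_1\rangle))\bigr).
\]
This formula is unsatisfiable over $V$ iff $V$ is independent, covers all outer
variables, and covers all variables as soon as it covers an inner one. So the
equilibrium models of $\Gamma_\varphi$ are of two kinds: independent sets that
cover exactly the outer variables, and solutions.

Let $b=x_1$. The $b$-free equilibrium models are those of the first kind. They
exist and are pairwise incomparable. Lemma~\ref{lem:filter}, with $J=Y$, shows that
$(\Gamma_\varphi)_b$ has a world view iff one of them is not contained in a
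solution.

\smallskip
In (1) and (2), hardness of equivalence follows by comparing with $\{\bot\}$.
\end{proof}

Note that tolerance is not the source of the hardness for programs. By
Lemma~\ref{lem:total}(a), each equilibrium model of $\Pi_G$ tolerates all of
$U(\Pi_G)$. The world views of $\Pi_G$ are therefore given by the maximal independent
sets of $G$. Hence it is \NEXP-hard to decide whether $\K\neg x_m$ holds in some
world view, even if tolerance is dropped from Definition~\ref{def:wv}.

\section{Strong Equivalence}\label{sec:se}

We now turn to replaceability, and treat four semantics at once: equilibrium
models, founded equilibrium models, world views, and FAEEL-views.

\begin{definition}
Theories $\Gamma_1$ and $\Gamma_2$ are \emph{strongly equivalent} under one of these
semantics if it assigns the same views to $\Gamma_1\cup\Delta$ and
$\Gamma_2\cup\Delta$ for every theory $\Delta$.
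\end{definition}

World views and FAEEL-views also depend on interpretations outside of the view
under consideration. Two further kinds of models record this dependence.

\begin{definition}
An \emph{extension model} of $\Gamma$ is a pair $(\calS,I)$ such that $\calS^t$ is a
model of $\Gamma$, the interpretation $I$ belongs to some total model of $\Gamma$,
and $\Gamma$ holds in $\calS\cup\{(I,I)\}$ at every pair of $\calS$.

An \emph{outer model} of $\Gamma$ is a triple $(W,H,T)$ such that $W$ is a total model
of $\Gamma$ and $\{(H,T)\}$ is a model of $\Gamma^W$.
\end{definition}

Outer models are in the spirit of \citet{WZ05}. The condition on $W$ plays the role
of realizability in \citet{FMW19}.

\begin{example}
The constraints $\gets\K b,\neg a$ and $\gets\K b,\neg\K a$ have the same models.
Let $W=\{\{a,b\}\}$ and $I=\{b\}$, and note that $I$ belongs to the model
$\{\{b\},\emptyset\}$. Then $(W,I)$ is an extension model of the first constraint
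only, and $(W,I,I)$ is an outer model of the second only.
\end{example}

The first item below is essentially the characterization of \citet{FHS15}. The
contexts in the proof extend those of \citet{LPV01}.

\begin{theorem}\label{thm:se}
Two theories are strongly equivalent
\begin{enumerate}
\item under equilibrium models, or under founded equilibrium models, iff they have
  the same models;
\item under world views iff they have the same models and the same extension models;
\item under FAEEL-views iff they have the same models and the same outer models.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{($\Leftarrow$)} If $\Gamma_1$ and $\Gamma_2$ have the same models, then so do
$\Gamma_1\cup\Delta$ and $\Gamma_2\cup\Delta$. These theories then have the same
equilibrium models and the same founded ones.

For (2), let $W$ be one of these equilibrium models, and let $I$ belong to one. For
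$\calS$ with view $W$, the theory $\Gamma_i$ holds in $\calS\cup\{(I,I)\}$ at all pairs
of $\calS$ iff $(\calS,I)$ is an extension model of $\Gamma_i$. Hence (T1) and (T2)
have the same outcome for $i=1$ and $i=2$.

For (3), let $W$ be a founded equilibrium model of $\Gamma_1\cup\Delta$. The reducts
$\Gamma_1^W$ and $\Gamma_2^W$ hold at the same pairs. So $(\Gamma_1\cup\Delta)^W$ and
$(\Gamma_2\cup\Delta)^W$ have the same answer sets.

\smallskip\noindent\textbf{($\Rightarrow$)} We start with some notation. To \emph{tag}
a structure is to add a separate fresh atom to both components of each pair,
possibly after duplicating pairs. This makes the structure functional, and it does
not change the truth of formulas over the old atoms.

In each case below, let $A$ be a finite set containing all atoms involved, including
the fresh ones. It suffices to consider structures over $A$. Put
\begin{gather*}
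  \chi_T=\bigwedge_{a\in T}\neg\neg a\wedge\bigwedge_{a\in A\setminus T}\neg a,\qquad
  \tau=\bigwedge_{a\in A}(a\vee\neg a),\\
  \chi_W=\neg\neg\K\bigvee_{T\in W}\chi_T\;\wedge\bigwedge_{T\in W}\M\chi_T.
\end{gather*}
These formulas say, respectively, that the second component is $T$, that the pair is
total, and that the view is $W$. For a functional $\calS$, let $\Lambda(\calS)$ consist
of $\K\tau\to\tau$ and, for each $(H,T)\in\calS$, the formulas
\[
  \chi_T\to a\quad(a\in H),\qquad \chi_T\wedge a\to\K\tau\quad(a\in T\setminus H).
\]
The only models of $\Lambda(\calS)$ with view $\calS^t$ are $\calS$ and $\calS^t$.
Indeed, each first component contains the prescribed $H$, and if one contains more,
then all pairs are total.

\smallskip\noindent\emph{Case (1): the models differ.} Say that $\calS$ is a model of
$\Gamma_1$ but not of $\Gamma_2$. If $\calS^t$ is not a model of $\Gamma_2$, replace
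$\calS$ by $\calS^t$. Now tag $\calS$, put $W=\calS^t$, and let
\[
  \Delta=\Lambda(\calS)\cup\Bigl\{\chi_W,\ \bigvee_{T\in W}\chi_T\Bigr\}.
\]
The only models of $\Delta$ are $\calS$ and $W$. If $\calS$ is total, then $W$ is an
equilibrium model of $\Gamma_1\cup\Delta$ but not of $\Gamma_2\cup\Delta$. Otherwise,
the reverse holds.

Where $W$ is an equilibrium model, it is founded. It is also the only equilibrium
model, and thus a world view. Finally, it is a G94-view, since $\Delta^W$ contains
$\top\to\tau$ and $\bigvee_{T\in W}\chi_T$. So $\Delta$ separates the theories under all
four semantics.

\smallskip\noindent\emph{Case (2): the models agree, but the extension models differ.}
Say that $(\calS,I)$ is an extension model of $\Gamma_1$ but not of $\Gamma_2$. If
$(\calS^t,I)$ is not an extension model of $\Gamma_2$, replace $\calS$ by $\calS^t$.
Let $W_0$ be a total model of both theories with $I\in W_0$.

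Tag $\calS$ so that it has at least two pairs, and add a further fresh atom $g_1$ to
all components. Call the result $\calS_1$ and its view $W_1$. Obtain $W_2$ from $W_1$ by
renaming $g_1$ to a fresh atom $g_2$. Let $X=W_1\cup\{I\}$, and let $\Delta$ consist of
\begin{gather*}
  \neg\neg g_1\to\bigvee_{J\in W_1\cup W_2\cup\{I\}}\chi_{W_1\cup\{J\}},\qquad
  \neg\neg g_2\to\bigvee_{J\in W_1\cup W_2}\chi_{W_2\cup\{J\}},\\
  \neg g_1\wedge\neg g_2\to\chi_{W_0},\qquad \neg\chi_X\to\tau,\qquad
  \chi_X\to\lambda\quad(\lambda\in\Lambda(\calS_1)).
\end{gather*}
Since $W_1$ and $W_2$ have at least two members each, the first three formulas admit
only the total models $W_0$, $W_1$, and $W_2$. These are pairwise disjoint. By the
fourth formula, all three are equilibrium models of $\Gamma_i\cup\Delta$, for $i=1,2$.

Adding a member of $W_1$ to $W_2$, or vice versa, only duplicates an interpretation as
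far as $\Gamma_i$ is concerned. Together with the first four formulas, this gives
\[
  \tol(W_0)=W_0,\qquad \tol(W_2)=W_1\cup W_2,\qquad
  \tol(W_1)\setminus\{I\}=W_1\cup W_2.
\]
So $W_2$ is a world view iff $W_1$ does not tolerate $I$. By the last group of formulas,
the only structure that can violate (T2) for $W_1$ and $I$ is $\calS_1$.

If $\calS$ is total, then (T2) holds for both theories, and (T1) holds only for $i=1$.
Otherwise, (T1) holds for both, and (T2) holds only for $i=2$. Either way, $W_2$ is a
world view of exactly one of $\Gamma_1\cup\Delta$ and $\Gamma_2\cup\Delta$.

\smallskip\noindent\emph{Case (3): the models agree, but the outer models differ.} Say
that $(W,H,T)$ is an outer model of $\Gamma_1$ but not of $\Gamma_2$. If $T$ does not
satisfy $\Gamma_2^W$, replace $H$ by $T$. For a fresh atom $g$, let $T'=T\cup\{g\}$, and
let $\Delta$ consist of
\begin{gather*}
  \bigvee_{J\in W\cup\{T'\}}\chi_J,\qquad g\vee\neg g,\qquad\neg g\to\tau,\\
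  g\to a\quad(a\in H),\qquad g\wedge a\to a'\quad(a,a'\in T\setminus H).
\end{gather*}
The pairs at which $\Delta$ holds are $(H\cup\{g\},T')$ and the total pairs from
$W\cup\{T'\}$. Hence $W$ is a founded equilibrium model of both $\Gamma_i\cup\Delta$.
Moreover, the answer sets of $\Gamma_i^W\cup\Delta$ are the members of $W$ and possibly
$T'$. The latter is an answer set only for $i=1$ if $H=T$, and only for $i=2$ otherwise.
So $W$ is a FAEEL-view of exactly one of the two theories.
\end{proof}

The characterization involves only monotonic notions. This lets us apply the
small-witness argument that \citet{FMW19} use for realizability.

\begin{theorem}\label{thm:conp}
Under each of the four semantics, deciding strong equivalence of two theories is
\coNP-complete. Hardness holds already for programs without $\K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:se}, a counterexample is a model, extension model, or outer model of
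one theory but not of the other. In the last two cases we may assume that the theories
have the same models. Atoms that occur in neither theory can be deleted from the
counterexample.

It remains to bound the number of pairs. For a model $\calS$, the structures to be
evaluated are $\calS$ and $\calS^t$. For an extension model $(\calS,I)$, they are
$\calS^t$, $\calS\cup\{(I,I)\}$, $\calS^t\cup\{I\}$, and a total model $W_0$ containing
$I$. For an outer model, only its view $W$ is needed.

For each of these structures, and each modal subformula $\K\psi$ of
$\Gamma_1\cup\Gamma_2$ that is false in it, keep one pair that accounts for the failure
of $\psi$. Also keep $I$, a pair at which the second theory fails (if there is one), and
at least one pair of each structure. By induction on subformulas, no truth value at a
retained pair changes. The counterexample now has polynomial size, and it can be checked
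in polynomial time.

For theories without $\K$, each condition of Theorem~\ref{thm:se} says that the theories
hold at the same pairs $(H,T)$. This is strong equivalence in ASP \citep{LPV01}, which is
\coNP-hard for programs \citep{PTW09}.
\end{proof}

The nondeterministic time hierarchy theorem gives $\coNP\neq\coNEXP$. So, under
Definition~\ref{def:wv}, ordinary equivalence of ELPs has no polynomial-time many-one
reduction to strong equivalence, and this requires no complexity assumption.

\section{Case Studies}\label{sec:cases}

We apply our results to two questions that matter for implementing F15.

\subsection{Translations into Other Semantics}

One way to implement a semantics is to translate it into one for which solvers exist. By
Theorem~\ref{thm:main}, a polynomial-time translation into ground programs under the G94
or the Shen--Eiter semantics that preserves the existence of world views would imply
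$\NEXP\subseteq\Sigma^P_3$. For translations that preserve the world views themselves, we
obtain an unconditional bound.

Call a semantics \emph{guess-based} if distinct world views of a theory always differ on
one of its modal subformulas. This covers the semantics of \citet{G94,G11}, \citet{K20},
and \citet{SE16}, as well as FAEEL. Call a translation \emph{faithful} if the F15 world
views of the input are the world views of the output, restricted to the original atoms.

\begin{corollary}
For each $n$ there is an ELP of size polynomial in $n$ that has $2^{2^n}$ world views.
Every faithful translation of it into a ground theory under a guess-based semantics has at
least $2^n$ modal subformulas.
\end{corollary}

\begin{proof}
Take the constraint system with $d=1$ in which only vertices with the same variable
conflict. It has $2^{2^n}$ solutions, and the reduction for Theorem~\ref{thm:main}(1)
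preserves their number. Under a guess-based semantics, a theory with $k$ modal subformulas
has at most $2^k$ world views.
\end{proof}

\subsection{Normal Programs}

The only disjunctions in our hard programs are the rules (\ref{r:disj}). In ASP,
disjunction raises the complexity by one level of the polynomial hierarchy. The next
result shows that here it accounts for the entire jump to \NEXP.

\begin{proposition}\label{prop:normal}
Deciding whether a normal ELP has a world view is in the polynomial hierarchy.
\end{proposition}

The reason is that each world view of a normal program has a short description. It
consists of a guess and of the order in which the known atoms are derived. The proof is in
Appendix~\ref{app:normal}.

\section{Conclusions}

We have determined the complexity of epistemic equilibrium logic and of the world view
semantics built on it. World view existence is \NEXP-complete for ground programs and
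\NEXPNP-complete for theories. This sets the semantics apart from all guess-based
proposals, whose world views cannot represent its own without an exponential blow-up.
Strong equivalence, in contrast, remains \coNP-complete for arbitrary theories, under this
semantics as well as under FAEEL.

The lower bounds also bear on the design of semantics. For programs, our construction uses
unnegated occurrences of $\K$ and the restriction to functional structures in
Definition~\ref{def:eq}. For theories, removing this restriction does not help, since
founded equilibrium models are \NEXP-hard as well.

Two questions remain open: the exact level of the polynomial hierarchy for normal programs,
and the complexity of uniform equivalence under F15.

\appendix

\section{Proof of Proposition~\ref{prop:csp}}\label{app:csp}

We use the standard quantifier characterization of \NEXPNP\ (cf.\ \citealp{H89}). For each
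language $L$ in this class, there are a polynomial $\pi$ and a nondeterministic one-tape
machine $N$ with the following properties. On input $(w,\alpha)$ with
$\alpha\in\{0,1\}^{2^{\pi(|w|)}}$, the machine runs in time exponential in $|w|$. Moreover,
$w\in L$ iff there is an $\alpha$ such that $N$ does not accept $(w,\alpha)$.

We may assume that $N$ accepts on the leftmost cell and then repeats its configuration. As
in the Cook--Levin theorem, an accepting computation is then a tableau of exponential size
whose first row is initial, whose last row is accepting, and whose $2\times3$ windows are
all legal.

Introduce an outer variable for each position of $\alpha$; the first bit of its value is the
bit at that position. Introduce an inner variable for each window position; its value encodes
the contents of the window. Add one more inner variable $u_0$. Besides the conflicts within a
variable, the following vertices conflict:
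\begin{itemize}
\item two overlapping windows that disagree on a cell;
\item a bit of $\alpha$, and a window of the first row that shows a different symbol in the
  corresponding cell;
\item any vertex of $u_0$, and a window vertex whose value encodes no legal window, or
  contradicts the fixed part of the first row or the acceptance condition.
\end{itemize}
Unused variables have no further conflicts. A circuit for this relation can be computed from
$w$ in polynomial time.

An independent set that covers exactly the outer variables determines a string $\alpha$, and
every $\alpha$ arises in this way. The set is contained in a solution iff $N$ accepts
$(w,\alpha)$. This proves (b). For (a), apply the same construction, without $\alpha$, to a
machine for a language in \NEXP. \qed

\section{Proof of Proposition~\ref{prop:normal}}\label{app:normal}

Let $W$ be a world view of a normal ELP $\Pi$ with $k$ modal subformulas, and let $\Phi$ be
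the set of those that are true in $W$. For $N\subseteq\Phi$ and an interpretation $T$, let
$D(T,N)$ be the least set of atoms closed under the rules with a non-empty head. Here, negated
body elements and those of the form $\K\neg a$ are evaluated by $T$ and $\Phi$, while an
unnegated $\K a$ counts as true iff it is in $N$. For $T\in W$ we have $D(T,N)\subseteq T$. Put
\[
  N_0=\emptyset,\qquad
  N_{i+1}=\{\K a\in\Phi\mid a\in D(T,N_i)\text{ for all }T\in W\}.
\]
This sequence is increasing, so $N_k=N_{k+1}$. The pairs $(D(T,N_k),T)$ with $T\in W$ therefore
form a functional model of $\Pi$. Hence $D(T,N_k)=T$ for all $T\in W$.

Let $W^*$ be the set of all $T$ such that
\begin{itemize}
\item $T$ satisfies the arguments of all members of $\Phi$, as well as $\Pi^W$;
\item $a\in D(T,N_i)$ whenever $i<k$ and $\K a\in N_{i+1}$; and
\item $D(T,N_k)=T$.
\end{itemize}
Then $W\subseteq W^*$, and $W^*$ is a model whose true modal subformulas are those in $\Phi$. In
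any model with view $W^*$, all members of $N_i$ hold, by induction on $i$. So every first
component contains $D(T,N_k)=T$, and the model is total. Thus $W^*$ is an equilibrium model, and
$W=W^*$ by maximality. In particular, membership in $W$ can be decided in polynomial time from
$(\Phi,N_1,\dots,N_k)$.

It remains to verify that a view described in this way is a world view. Suppose that a non-total
functional structure refutes the equilibrium condition for a total model, or refutes (T2) when
(T1) holds. Keep one non-total pair and one falsifying pair for each false modal subformula, and
make all other pairs total. The modal subformulas keep their truth values, so by
Lemma~\ref{lem:total}(b) the result is still a refutation. Both conditions therefore quantify over
at most $k+1$ non-total pairs.

By the proof of Proposition~\ref{prop:check}, membership in $U(\Pi)$ and the existence of a rival
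can be expressed by quantifying over sets of at most $k+1$ interpretations. Altogether, world view
existence is expressed by a fixed number of quantifiers over objects of polynomial size, followed
by a polynomial-time test. \qed

\end{document}
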